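\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\newcommand{\nL}[1]{\|#1\|_{L^2}}
\newcommand{\nI}[1]{\|#1\|_{L^\infty}}
\newcommand{\nH}[2]{\|#1\|_{H^{#2}}}

\title{\bf A short proof of well-posedness for\\ non-homogeneous incompressible fluids with odd viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
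{\footnotesize
Odd viscosity adds to the equations of a planar fluid a second order term which dissipates no energy. For incompressible fluids with variable density, Fanelli, Granero-Belinch\'on and Scrobogna proved that the resulting system is nevertheless locally well-posed in $H^s$, $s>2$, and they gave two continuation criteria.

We give a short proof of their whole theorem, starting from the Els\"asser formulation of Fanelli and Vasseur. With the logarithm of the density as an unknown, the relation between the two Els\"asser fields is linear, so it survives Fourier truncation. The pressure then obeys a tame estimate whose constant is controlled by conserved quantities. After these two observations, the classical energy method for the Euler equations applies, without viscous regularisation or paradifferential calculus. It also shows that the solution continues as long as the vorticity and the Laplacian of the density belong to $L^1_t(L^\infty_x)$, which contains both original criteria.
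\par}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76B03, 35B45, 35B60 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize odd viscosity; variable density; Els\"asser formulation; Friedrichs method; local well-posedness; Beale--Kato--Majda criterion.}

\tableofcontents

\section{Introduction}\label{s:intro}

This paper gives a short proof of the theorem of Fanelli, Granero-Belinch\'on and Scrobogna \cite{FGS} on incompressible fluids with variable density and \emph{odd viscosity}, continuation criteria included.

We first recall where the model comes from.

\subsection{Odd viscosity: physical background}

When parity and time reversal are broken at the microscopic scale, the viscosity tensor of a fluid may have a skew-symmetric part, which produces stress but no dissipation. Avron, Seiler and Zograf \cite{ASZ} identified this effect in quantum Hall fluids, and Avron \cite{Avron} showed that in the plane it can occur in isotropic fluids. For a fluid of density $\rho$ and velocity $u$, the odd stress in the model of \cite{ACGM} is proportional to $\rho\,(\nabla u^\perp+\nabla^\perp u)$. As in \cite{FGS}, we keep the first summand only. For incompressible flows, the second one merely changes the coefficient and the pressure \cite{FV}.

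\subsection{Previous studies on the Cauchy problem}\label{ss:previous}

The theory of strong solutions began with \cite{FGS}. That work propagates regularity through the vorticity $\omega=\curl u$ and the function $\curl(\rho u)-\Delta\rho$. It discovers that $\pi-\rho\omega$ is smoother than the pressure $\pi$, and that $\omega$ is carried by the \emph{effective velocity}
\[
w=u-\nabla^\perp\log\rho .
\]
Solutions are built there by adding a fourth order viscosity, which calls for a theory of Stokes systems with variable coefficients in Chemin--Lerner spaces. Uniqueness and the continuation criteria each need a further set of estimates.

Fanelli and Vasseur \cite{FV} then found that $u$ and $w$ transport each other, like the Els\"asser variables of ideal magnetohydrodynamics. They used this formulation to obtain well-posedness, a blow-up criterion and lifespan bounds in Besov spaces $B^s_{\infty,r}$. Their $H^s$ result is deduced from \cite{FGS}.

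The work closest to ours is that of Pageard \cite{P}. He proves existence and uniqueness in $H^s$ by estimating $u$ and $w$ directly, and his is the simplest earlier proof that we know. His theorem covers more general viscosity coefficients and does not require $\rho_0-1\in L^2$, two extensions which we do not pursue; it does not include a continuation criterion. He points out an obstacle to solving the Els\"asser system as an ordinary hyperbolic system: one has to recover the relation between $u$, $w$ and $\rho$, and the natural iterations which impose it lose a derivative. For this reason he also adds a viscosity, studies a linear parabolic system in Chemin--Lerner spaces, and passes to two successive limits.

For weak solutions in the presence of both shear and odd viscosity, see Zimmermann \cite{Z}.

\subsection{The model and the main result}

\subsubsection{The equations}

With the odd viscosity coefficient set equal to $1$, the system of \cite{FGS} reads
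\begin{equation}\label{eq:odd}
\left\{
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho u)=0\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\pi+\nabla\cdot\big(\rho\nabla u^\perp\big)=0\\
&\nabla\cdot u=0 .
\end{aligned}
\right.
\end{equation}
Here $x\in\R^2$, $u^\perp=(-u_2,u_1)$ and $\nabla\cdot(\rho\nabla u^\perp)=\sum_i\partial_i(\rho\,\partial_iu^\perp)$.

The difficulty is an apparent loss of derivatives. The odd term contains $(\nabla\rho\cdot\nabla)u^\perp$, so an $H^s$ bound for $u$ requires $\nabla\rho\in H^s$. Transport by an $H^s$ field does not provide this in general, and the system has no dissipation to make up for it.

\subsubsection{Statement of the result}

\begin{theorem}\label{t:main}
Fix $s>2$ and $\rho_*>0$. Let the initial datum satisfy
\[
\rho_0\geq\rho_*,\qquad \rho_0-1\in H^{s+1}(\R^2),\qquad u_0\in H^s(\R^2),\qquad \nabla\cdot u_0=0 .
\]
For some $T=T(\rho_0,u_0)>0$, system \eqref{eq:odd} has exactly one solution $(\rho,u,\nabla\pi)$ on $[0,T]\times\R^2$ with this datum and with the following properties:
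\begin{itemize}
\item $\rho$ is bounded, $\rho\geq\rho_*$ and $\rho-1\in C([0,T];H^{s+1})$;
\item $u\in C([0,T];H^s)$;
\item $\nabla\pi\in C([0,T];H^{s-2})$.
\end{itemize}
Suppose next that $0<T^*<+\infty$ and that a solution has these properties for every $T<T^*$. If
\begin{equation}\label{eq:BKM}
\int_0^{T^*}\big(\nI{\omega}+\nI{\Delta\rho}\big)\,\dd t<+\infty ,
\end{equation}
then it extends past $T^*$ with the same regularity. In particular, it does so if one of the functions
\begin{align*}
M_1&=\nI{\nabla u}^2+\nI{\nabla\rho}^s+\nI{\nabla\rho}^{s-1}\nI{\nabla u}+\nI{\Delta\rho}+\nI{\nabla\pi}^{s/(s-1)},\\
M_2&=\nI{\nabla u}^2+\nI{\nabla\rho}^s+\nI{\nabla\rho}^{\max\{2,s-1\}}\nI{\nabla u}+\nI{\Delta\rho}+\nI{\nabla(\pi-\rho\omega)}^{s/(s-1)}
\end{align*}
is integrable over $[0,T^*[\,$.
\end{theorem}

\begin{rem}\label{r:criteria}
Theorem 1.1 of \cite{FGS} is this statement with the criteria $M_1$ and $M_2$ only (the necessary condition $\nabla\cdot u_0=0$ is implicit there). Each of them implies \eqref{eq:BKM}, because $T^*$ is finite and $\nI{\omega}\leq2\nI{\nabla u}\leq1+\nI{\nabla u}^2$.
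\end{rem}

\begin{rem}
Condition \eqref{eq:BKM} involves neither the pressure nor the index $s$. It is the analogue of the criterion of Beale, Kato and Majda \cite{BKM} for the Euler equations, and of that of Caflisch, Klapper and Steele \cite{CKS} for ideal magnetohydrodynamics, with $\Delta\rho$ in place of the current. For the density-dependent Euler equations, criteria free of the pressure are given in \cite{BLS,F}.
\end{rem}

\subsection{Strategy of the proof}

The algebra is that of \cite{FV}, in the streamlined form of \cite{P}; we derive it again in a few lines. To it we add two observations.

\paragraph*{The constraint is linear.}
Put $a=\log\rho$ and $U=(a,u,w)$. The conditions $\nabla\cdot u=0$ and $u-w=\nabla^\perp a$ define a closed \emph{linear} subspace $X$ of $L^2$, and \eqref{eq:odd} becomes an equation $\partial_tU+N(U)=0$ in which $N$ takes values in $X$. A Fourier truncation $J_n$ preserves $X$. Hence the ordinary differential equation $\partial_tU+J_nN(U)=0$ keeps the constraint exactly, and with it the extra derivative of the density. Moreover, $\rho=e^a$ is automatically positive. This removes the obstacle described in Subsection \ref{ss:previous}, so no parabolic theory is needed.

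\paragraph*{The pressure is tame.}
The pressure force $f=\rho^{-1}\nabla(\pi-\rho\omega)$ satisfies
\[
\nabla\cdot f=-\sum_{i,j}\partial_iw_j\,\partial_ju_i,\qquad\qquad \curl f=-(u-w)\cdot f .
\]
As in \cite{DF,FGS}, we absorb the lower order term by interpolation. The point is to interpolate \emph{both} of its factors. In dimension two the cost is then a power of $\nL{u-w}$, which is controlled by conserved energies. We obtain the same inequality as for the Euler equations,
\[
\frac{\dd}{\dd t}\nH{U}{s}\leq C_0\,\nI{\nabla U}\,\nH{U}{s},
\]
where $C_0$ depends only on $s$, $\nI{a}$ and $\nL{U}$. This one estimate gives the uniform bounds, the time continuity and the continuation criteria. Similarly, one $L^2$ estimate gives both the convergence of the scheme and uniqueness.

\medbreak
The rest is the classical energy method, as presented in \cite[Chapter 3]{MB}. Apart from textbook facts, we quote only the Kato--Ponce inequalities and the continuity of composition in $H^\sigma$. No result of \cite{FGS,FV,P} is used.

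\section*{Organisation of the paper}
\addcontentsline{toc}{section}{Organisation of the paper}

Section \ref{s:tools} lists the general inequalities that we need. In Section \ref{s:est} we rewrite the system and estimate its non-linearity. Section \ref{s:proof} deduces Theorem \ref{t:main}.

\subsection*{Notation}

All function spaces are over $\R^2$. We write $\nabla^\perp=(\partial_1^\perp,\partial_2^\perp)=(-\partial_2,\partial_1)$, $\curl v=\nabla^\perp\cdot v$ and $v\cdot\nabla z=\sum_jv_j\partial_jz$. With $\Lambda=(\Id-\Delta)^{1/2}$, the scalar product of $H^\sigma$ is $\langle g,h\rangle_{H^\sigma}=\int\Lambda^\sigma g\cdot\Lambda^\sigma h\,\dd x$. The index $s>2$ is fixed, so that $H^{s-1}\subset L^\infty$. The symbol $\lesssim$ hides a constant depending only on the Sobolev indices, and $C_R$ is a constant depending only on $s$ and $R$. Given two objects $z^1$ and $z^2$, we set $\delta z=z^1-z^2$.

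\section{Tools}\label{s:tools}

\subsection{Calculus in Sobolev spaces}

We use the product and commutator estimates of Kato and Ponce \cite[Lemmas X4 and X1]{KP}:
\begin{align}
\nH{gh}{\sigma}&\lesssim\nI{g}\nH{h}{\sigma}+\nH{g}{\sigma}\nI{h}, \label{eq:prod}\\
\nL{\Lambda^\sigma(gh)-g\Lambda^\sigma h}&\lesssim\nI{\nabla g}\nH{h}{\sigma-1}+\nH{g}{\sigma}\nI{h}. \label{eq:comm}
\end{align}
We need them only for $g,h\in H^\sigma$, with $\sigma>1$ in \eqref{eq:prod} and $\sigma=s$ in \eqref{eq:comm}. Multiplication by an $H^s$ function is thus bounded on $L^2$ and on $H^s$, hence, by interpolation, on $H^\sigma$ for $0\leq\sigma\leq s$. We also recall that, if $F$ is smooth, $F(0)=0$ and $\sigma>1$, then $g\mapsto F(g)$ is continuous from $H^\sigma$ to itself \cite[Section 2.8]{BCD}.

Next, for $0\leq\sigma\leq s$ one has
\begin{equation}\label{eq:interp}
\nH{g}{\sigma}\leq\nL{g}^{1-\sigma/s}\nH{g}{s}^{\sigma/s},\qquad\qquad
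\nI{g}\lesssim\nL{g}^{1-1/s}\nH{g}{s}^{1/s}.
\end{equation}
The first bound is H\"older's inequality in frequency. For the second, split at $|\xi|=r$ to get $\|\widehat g\|_{L^1}\lesssim r\nL{g}+r^{1-s}\nH{g}{s}$, and optimise in $r$.

Finally, let $h\in L^2$ be a vector field whose divergence and curl belong to $H^\sigma$, with $\sigma\geq0$. The identity $|\xi|^2|\widehat h|^2=|\xi\cdot\widehat h|^2+|\xi^\perp\cdot\widehat h|^2$ shows that $h\in H^{\sigma+1}$ and
\begin{equation}\label{eq:divcurl}
\nH{h}{\sigma+1}\lesssim\nL{h}+\nH{\nabla\cdot h}{\sigma}+\nH{\curl h}{\sigma}.
\end{equation}

\subsection{Two bounds for gradients}

The following classical inequalities serve only for the continuation criteria. The first is of Landau type and the second goes back to \cite{BKM}.

\begin{lemma}\label{l:grad}
For every $g\in H^{s+1}$ and every divergence-free $v\in H^s$,
\begin{align}
\nI{\nabla g}^2&\lesssim\nI{g}\nI{\Delta g}, \label{eq:landau}\\
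\nI{\nabla v}&\lesssim1+\nL{v}+\nI{\curl v}\log\big(e+\nH{v}{s}\big). \label{eq:log}
\end{align}
\end{lemma}

\begin{proof}
The heat semigroup satisfies $\nI{\nabla^ke^{r\Delta}h}\lesssim r^{-k/2}\nI{h}$ for $k=1,2$. From $g=e^{\tau\Delta}g-\int_0^\tau e^{r\Delta}\Delta g\,\dd r$ we get $\nI{\nabla g}\lesssim\tau^{-1/2}\nI{g}+\tau^{1/2}\nI{\Delta g}$. Optimising in $\tau>0$ gives \eqref{eq:landau}.

Since $\Delta v=\nabla^\perp\curl v$, for $0<\tau<1$ we have
\[
\nabla v=(\Id-e^{\tau\Delta})\nabla v+e^{\Delta}\nabla v-\int_\tau^1\nabla\nabla^\perp e^{r\Delta}\curl v\,\dd r .
\]
Let $\kappa=\min\{1,(s-2)/4\}$. Then $1-e^{-\tau|\xi|^2}\leq\tau^\kappa|\xi|^{2\kappa}$, and $|\xi|^{1+2\kappa}(1+|\xi|^2)^{-s/2}$ is square integrable. Bounding the first two terms by the Cauchy--Schwarz inequality in frequency, we find
\[
\nI{\nabla v}\lesssim\tau^\kappa\nH{v}{s}+\nL{v}+\nI{\curl v}\log(1/\tau).
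\]
The choice $\tau^{-\kappa}=e+\nH{v}{s}$ gives \eqref{eq:log}.
\end{proof}

\section{Reformulation and estimates}\label{s:est}

In this section we write \eqref{eq:odd} as an evolution equation in a linear space and prove all the bounds on its non-linearity. The main step is Proposition \ref{p:pressure}.

\subsection{The new unknowns}\label{ss:unknowns}

Let $u$ be divergence-free, with vorticity $\omega$. Comparing the four entries gives $\partial_iu^\perp_j=\partial_i^\perp u_j-\omega\,\delta_{ij}$. Since $\nabla\cdot\nabla^\perp=0$ and $\nabla\rho\cdot\nabla^\perp=-\nabla^\perp\rho\cdot\nabla$, it follows that
\[
\nabla\cdot\big(\rho\nabla u^\perp\big)=-\nabla^\perp\rho\cdot\nabla u-\nabla(\rho\omega).
\]
Set $a=\log\rho$ and $w=u-\nabla^\perp a$. After division by $\rho$, the first two equations of \eqref{eq:odd} become
\begin{equation}\label{eq:au}
\partial_ta+u\cdot\nabla a=0,\qquad\qquad \partial_tu+w\cdot\nabla u+\rho^{-1}\nabla(\pi-\rho\omega)=0 .
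\end{equation}
Using $\partial_1u_1=-\partial_2u_2$ once more, we compute
\begin{equation}\label{eq:bracket}
\nabla^\perp(u\cdot\nabla a)=u\cdot\nabla(\nabla^\perp a)-\nabla^\perp a\cdot\nabla u=w\cdot\nabla u-u\cdot\nabla w .
\end{equation}
So $w$ is transported by $u$ and is subject to the same pressure force as $u$. This is the Els\"asser structure of \cite{FV}.

We now build the relation between the unknowns into the phase space. Define
\[
X=\Big\{U=(a,u,w)\in L^2(\R^2;\R\times\R^2\times\R^2)\ \Big|\ \nabla\cdot u=0,\quad u-w=\nabla^\perp a\Big\},\qquad X^s=X\cap H^s .
\]
This is a closed subspace of $L^2$. Every $U\in X^s$ satisfies
\begin{equation}\label{eq:free}
\nabla\cdot w=0,\qquad u\cdot\nabla a=w\cdot\nabla a,\qquad \nH{a}{s+1}\lesssim\nH{U}{s}.
\end{equation}

We eliminate the pressure with a weighted Leray projector, a familiar device for non-homogeneous fluids (compare \cite[Lemma 2]{D} and \cite[Section 2.2]{Pan}). For $a\in L^\infty$, let $Q_a$ be the orthogonal projector of $L^2(e^a\dd x)$ whose kernel is the space of divergence-free fields. By the Helmholtz decomposition, a field $h\in L^2$ lies in the range of $Q_a$ if and only if $e^ah$ is a gradient. Comparing the weighted and unweighted norms gives
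\begin{equation}\label{eq:Q}
\nL{Q_ah}\leq e^{\nI{a}}\nL{h},\qquad\qquad \nL{(\Id-Q_a)h}\leq e^{\nI{a}}\nL{h}.
\end{equation}
For $U\in X^s$, put $f(U)=-Q_a(w\cdot\nabla u)$. Equivalently, $f=f(U)$ is the only $L^2$ field such that
\begin{equation}\label{eq:f}
e^af\ \text{ is a gradient}\qquad\text{and}\qquad \nabla\cdot(w\cdot\nabla u+f)=0 .
\end{equation}
The equation that we shall solve is
\begin{equation}\label{eq:E}
\partial_tU+N(U)=0,\qquad\quad N(U)=\big(u\cdot\nabla a,\ \ w\cdot\nabla u+f(U),\ \ u\cdot\nabla w+f(U)\big).
\end{equation}
By \eqref{eq:f}, the second entry of $N(U)$ is divergence-free. By \eqref{eq:bracket}, the second entry minus the third is $\nabla^\perp$ of the first. Therefore
\begin{equation}\label{eq:NX}
N(U)\in X\qquad\text{for all }U\in X^s .
\end{equation}

\begin{definition}\label{d:sol}
A \emph{solution} of \eqref{eq:E} on an interval $I$ is a map $U:I\to X^s$ which belongs to $C^1(I;L^2)$, is bounded in $H^s$ on compact subintervals, and satisfies \eqref{eq:E}.
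\end{definition}

By \eqref{eq:interp}, a solution is continuous with values in $H^\sigma$ for every $\sigma<s$, and hence in $W^{1,\infty}$.

\subsection{Bounds for the low regularity norms}

The constants in our high regularity estimates will depend on $U$ only through
\[
K(U)=e^{\nI{a}}\big(1+\nL{U}\big)^s .
\]
This quantity is controlled by the two energy equalities, which also appear in \cite{P}.

\begin{lemma}\label{l:low}
Let $U$ solve \eqref{eq:E} on an interval containing $0$. Then the range of $a(t)$ does not depend on $t$, and $\nL{U(t)}\leq e^{\nI{a(0)}}\nL{U(0)}$. In particular, $K(U(t))$ is bounded uniformly in $t$.
\end{lemma}

\begin{proof}
The function $a$ is of class $C^1$ in $(t,x)$ and is constant along the flow of $u$, which preserves the Lebesgue measure. So its range and its $L^2$ norm are conserved. By \eqref{eq:free}, $\rho=e^a$ is transported by $w$ as well as by $u$. The gradient $\rho f(U)$ is orthogonal to $u$, whence
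\[
\frac{\dd}{\dd t}\int\rho|u|^2\,\dd x=\int\big(\partial_t\rho+w\cdot\nabla\rho\big)|u|^2\,\dd x=0 .
\]
Exchanging $u$ and $w$ shows that $\int\rho|w|^2\,\dd x$ is conserved too. It remains to compare the weighted and unweighted norms.
\end{proof}

\subsection{Analysis of the pressure force}

\begin{prop}\label{p:pressure}
For every $U\in X^s$, the field $f(U)$ belongs to $H^s$ and
\begin{equation}\label{eq:tame}
\nH{f(U)}{s}\lesssim K(U)\,\nI{\nabla U}\,\nH{U}{s}.
\end{equation}
If $U^1,U^2\in X^s$ have $H^s$ norm at most $R$, then
\begin{equation}\label{eq:flip}
\nL{f(U^1)-f(U^2)}\leq C_R\,\nL{\delta U}.
\end{equation}
\end{prop}

\begin{proof}
We shall use twice that divergence-free fields $v,z\in H^s$ satisfy
\begin{equation}\label{eq:sym}
\nabla\cdot(v\cdot\nabla z)=\sum_{i,j}\partial_iv_j\,\partial_jz_i=\nabla\cdot(z\cdot\nabla v).
\end{equation}

\textbf{Step 1: regularity.}
Write $f=f(U)$ and $b=\nabla^\perp a=u-w\in H^s$. From \eqref{eq:Q}, and from \eqref{eq:f}, \eqref{eq:sym} and \eqref{eq:prod}, we get
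\begin{equation}\label{eq:flow}
\nL{f}\lesssim e^{\nI{a}}\nL{U}\nI{\nabla U},\qquad\qquad \nH{\nabla\cdot f}{s-1}\lesssim\nI{\nabla U}\nH{U}{s}.
\end{equation}
The relation $\curl(e^af)=0$ reads $\curl f=-b\cdot f$. If $f\in H^\sigma$ with $0\leq\sigma\leq s-1$, then $b\cdot f\in H^\sigma$, and so $f\in H^{\sigma+1}$ by \eqref{eq:divcurl}. Starting from $\sigma=0$, we reach $f\in H^s$ in finitely many steps.

\textbf{Step 2: the tame bound.}
Let $A=\nH{b}{s}\nL{f}$ and $B=\nL{b}\nH{f}{s}$. We apply \eqref{eq:prod}, then \eqref{eq:interp} to each of the four factors, and then Young's inequality. For $0<\veps\leq1$ this gives
\begin{align*}
\nH{b\cdot f}{s-1}&\lesssim\nI{b}\nH{f}{s-1}+\nH{b}{s-1}\nI{f}\\
&\lesssim A^{1/s}B^{1-1/s}+A^{1-1/s}B^{1/s}\ \lesssim\ \veps^{1-s}A+\veps B ,
\end{align*}
where we used $\veps^{-1/(s-1)}\leq\veps^{1-s}$. By \eqref{eq:divcurl}, there is thus a constant $C=C(s)$ such that
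\[
\nH{f}{s}\leq C\Big(\nL{f}+\nH{\nabla\cdot f}{s-1}+\veps^{1-s}\nH{b}{s}\nL{f}\Big)+C\veps\nL{b}\nH{f}{s}.
\]
For $\veps=(1+2C\nL{b})^{-1}$ the last term is at most $\frac12\nH{f}{s}$, which is finite by Step 1. Hence
\[
\nH{f}{s}\lesssim\nL{f}+\nH{\nabla\cdot f}{s-1}+\big(1+\nL{U}\big)^{s-1}\nH{U}{s}\nL{f}.
\]
Inserting \eqref{eq:flow}, and using $\nL{U}\leq\nH{U}{s}$ in the first term, we obtain \eqref{eq:tame}.

\textbf{Step 3: differences.}
Write $f^k=f(U^k)$ and $Q=Q_{a^1}$, and set
\[
g=\delta w\cdot\nabla u^1+\delta u\cdot\nabla w^2,\qquad\qquad h=\big(1-e^{-\delta a}\big)f^2 .
\]
By \eqref{eq:sym}, $g$ has the same divergence as $\delta w\cdot\nabla u^1+w^2\cdot\nabla\delta u=\delta(w\cdot\nabla u)$. So $\delta f+g$ is divergence-free, that is, $Q\,\delta f=-Qg$. Also, $e^{a^1}(\delta f+h)=\delta(e^af)$ is a gradient, that is, $(\Id-Q)\delta f=-(\Id-Q)h$. By \eqref{eq:Q},
\[
\nL{\delta f}\leq e^{\nI{a^1}}\big(\nL{g}+\nL{h}\big).
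\]
The functions $a^1$, $a^2$, $\nabla u^1$, $\nabla w^2$ and, by \eqref{eq:tame}, $f^2$ are bounded in $L^\infty$ by $C_R$. This proves \eqref{eq:flip}.
\end{proof}

\subsection{High regularity and stability estimates}

\begin{prop}\label{p:N}
There is $C_s>0$ such that, with $G(U)=C_s\,K(U)\,\nI{\nabla U}$, one has
\begin{equation}\label{eq:high}
\big|\langle N(U),U\rangle_{H^s}\big|\leq G(U)\,\nH{U}{s}^2\qquad\text{for all }U\in X\cap H^{s+1}.
\end{equation}
If $U^1,U^2\in X^s$ have $H^s$ norm at most $R$, then
\begin{gather}
\nH{N(U^1)}{1}\leq C_R,\qquad\qquad \nL{N(U^1)-N(U^2)}\leq C_R\,\nH{\delta U}{1}, \label{eq:Nlip}\\
\big|\langle N(U^1)-N(U^2),\delta U\rangle_{L^2}\big|\leq C_R\,\nL{\delta U}^2 . \label{eq:stab}
\end{gather}
\end{prop}

\begin{proof}
In all four bounds, Proposition \ref{p:pressure} takes care of the terms containing $f$. What is left of each scalar component of $N(U)$ is $v\cdot\nabla z$, where $z$ is the corresponding component of $U$ and $v\in\{u,w\}$ is divergence-free.

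Since $v\cdot\nabla\Lambda^sz$ is orthogonal to $\Lambda^sz$ in $L^2$, estimate \eqref{eq:comm} gives
\[
\big|\langle v\cdot\nabla z,z\rangle_{H^s}\big|\leq\nL{\Lambda^s(v\cdot\nabla z)-v\cdot\nabla\Lambda^sz}\,\nH{z}{s}\lesssim\nI{\nabla U}\nH{U}{s}^2 .
\]
As $K(U)\geq1$, this proves \eqref{eq:high}. Next, $\nH{v\cdot\nabla z}{1}\leq\nH{v\cdot\nabla z}{s-1}\lesssim\nH{U}{s}^2$ by \eqref{eq:prod}. Finally,
\[
\delta(v\cdot\nabla z)=v^1\cdot\nabla\delta z+\delta v\cdot\nabla z^2 .
\]
In $L^2$, the first term is bounded by $C_R\nH{\delta U}{1}$ and is orthogonal to $\delta z$, while the second is bounded by $C_R\nL{\delta U}$. Estimates \eqref{eq:Nlip} and \eqref{eq:stab} follow.
\end{proof}

\subsection{Back to the original unknowns}

Let $I$ be an interval containing $0$. We call a distributional solution of \eqref{eq:odd} on $I$ \emph{regular} if $\inf\rho>0$ and $(\rho-1,u,\nabla\pi)\in C(I;H^{s+1}\times H^s\times H^{s-2})$.

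\begin{lemma}\label{l:equiv}
The formula $U=(\log\rho,\,u,\,u-\nabla^\perp\log\rho)$ defines a bijection from the regular solutions of \eqref{eq:odd} onto the solutions of \eqref{eq:E} which belong to $C(I;X^s)$. Its inverse is given by
\begin{equation}\label{eq:back}
\rho=e^a,\qquad\qquad \nabla\pi=\rho f(U)+\nabla(\rho\omega).
\end{equation}
\end{lemma}

\begin{proof}
Take a regular solution. By composition, $a=\log\rho\in C(I;H^{s+1})$, so $U\in C(I;X^s)$. The equations give $\partial_t\rho\in C(I;H^s)$ and $\partial_t(\rho u)\in C(I;L^2)$. Hence $u\in C^1(I;L^2)$, and \eqref{eq:au} holds in $C(I;L^2)$. As $\partial_tu$ is divergence-free, the field $\rho^{-1}\nabla(\pi-\rho\omega)$ satisfies \eqref{eq:f}, and so it equals $f(U)$. This gives \eqref{eq:back} and the equations for $a$ and $u$ in \eqref{eq:E}. By \eqref{eq:bracket}, $w=u-\nabla^\perp a$ satisfies the third equation; in particular $w\in C^1(I;L^2)$.

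Conversely, let $U\in C(I;X^s)$ solve \eqref{eq:E}. We may define $\rho$ and $\nabla\pi$ by \eqref{eq:back}, because $\rho f(U)$ is a gradient. Then $\rho-1\in C(I;H^{s+1})$ by \eqref{eq:free} and composition, and $\inf\rho>0$ by Lemma \ref{l:low}. By Proposition \ref{p:pressure} and \eqref{eq:interp}, $f(U)\in C(I;H^{s-1})$. Thus $\rho f(U)$ and $\rho\omega$ belong to $C(I;H^{s-1})$, and $\nabla\pi\in C(I;H^{s-2})$. The equations for $a$ and $u$ are now \eqref{eq:au}, and multiplying them by $\rho$ leads back to \eqref{eq:odd}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We prove existence, uniqueness and time continuity for \eqref{eq:E}, and then turn to the continuation criteria.

\subsection{Proof of existence}

\begin{prop}\label{p:exist}
For every $R>0$ there is $T_R>0$ with the following property. If $U_0\in X^s$ and $\nH{U_0}{s}\leq R$, then \eqref{eq:E} has a solution on $[-T_R,T_R]$ such that $U(0)=U_0$ and
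\begin{equation}\label{eq:growth}
\nH{U(t)}{s}\leq\nH{U_0}{s}\,\exp\Big|\int_0^tG(U(\tau))\,\dd\tau\Big| .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: approximate solutions.}
For $n\geq1$, let $J_n$ be the Fourier multiplier whose symbol is the indicator function of $\{|\xi|\leq n\}$. It is an orthogonal projector in every $H^\sigma$. It maps $X$ into $X$, because it commutes with derivatives. So $X_n=J_nX$ is a closed subspace of $X$, on which all Sobolev norms are equivalent. By \eqref{eq:NX} and \eqref{eq:Nlip}, $J_nN$ maps $X_n$ into itself and is Lipschitz on bounded sets. By the Cauchy--Lipschitz theorem, the problem
\[
\partial_tU_n+J_nN(U_n)=0,\qquad\qquad U_n(0)=J_nU_0
\]
has a $C^1$ solution with values in $X_n$, which exists in both time directions as long as it stays bounded.

\textbf{Step 2: uniform bounds.}
Since $J_nU_n=U_n$, we have $\frac12\frac{\dd}{\dd t}\nH{U_n}{s}^2=-\langle N(U_n),U_n\rangle_{H^s}$. By \eqref{eq:high}, $U_n$ satisfies \eqref{eq:growth}. Let $G_R>0$ be an upper bound for $G$ on the ball of radius $3R$ of $X^s$, and put $T_R=(\log2)/G_R$. As long as $|t|\leq T_R$ and $\nH{U_n}{s}$ has not exceeded $3R$, inequality \eqref{eq:growth} shows that this norm is at most $2R$. By continuity, $U_n$ exists on $I=[-T_R,T_R]$ and $\nH{U_n}{s}\leq2R$ there.

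\textbf{Step 3: convergence.}
We have $\partial_tU_n+N(U_n)=r_n$, where $r_n=(\Id-J_n)N(U_n)$ satisfies $\nL{r_n}\leq C_R/n$ by \eqref{eq:Nlip}. For $m\geq n$, estimate \eqref{eq:stab} then yields
\[
\Big|\frac{\dd}{\dd t}\nL{U_n-U_m}^2\Big|\leq C_R\Big(\nL{U_n-U_m}^2+n^{-2}\Big).
\]
Since $J_nU_0\to U_0$ in $L^2$, Gr\"onwall's lemma shows that $(U_n)_n$ is a Cauchy sequence in $C(I;X)$. Its limit $U$ satisfies $\nH{U(t)}{s}\leq\liminf_n\nH{U_n(t)}{s}\leq2R$ for every $t\in I$. By \eqref{eq:interp}, $U_n\to U$ in $C(I;H^\sigma)$ for $2<\sigma<s$. Consequently $N(U_n)\to N(U)$ in $C(I;L^2)$ by \eqref{eq:Nlip}, and $G(U_n)\to G(U)$ uniformly on $I$. Thus $U$ belongs to $C^1(I;L^2)$, solves \eqref{eq:E} and satisfies \eqref{eq:growth}.
\end{proof}

\subsection{Proof of uniqueness}

Let $U^1$ and $U^2$ be solutions of \eqref{eq:E}, in the sense of Definition \ref{d:sol}, on a compact interval. Let $R$ bound their $H^s$ norms. By \eqref{eq:stab},
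\[
\Big|\frac{\dd}{\dd t}\nL{\delta U}^2\Big|\leq C_R\,\nL{\delta U}^2 .
\]
Hence two solutions which agree at one time agree wherever both are defined.

\subsection{Time regularity}\label{ss:time}

Let $U$ be any solution of \eqref{eq:E} on a compact interval $I$, with $H^s$ norm at most $R$, and let $t_0\in I$. By uniqueness, for $|t-t_0|\leq T_R$ it coincides with the solution issued from $U(t_0)$ at time $t_0$ given by Proposition \ref{p:exist}. Therefore
\begin{equation}\label{eq:growth2}
\nH{U(t)}{s}\leq\nH{U(t_0)}{s}\,\exp\Big|\int_{t_0}^tG(U(\tau))\,\dd\tau\Big|
\end{equation}
for such $t$, and then for all $t,t_0\in I$ by subdividing the interval between them. In particular, $\limsup_{t\to t_0}\nH{U(t)}{s}\leq\nH{U(t_0)}{s}$. On the other hand, $U$ is bounded in $H^s$ and continuous in $L^2$, so $U(t)\rightharpoonup U(t_0)$ weakly in $H^s$. In a Hilbert space these two facts imply strong convergence. Thus $U\in C(I;X^s)$.

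Now let $(\rho_0,u_0)$ be as in Theorem \ref{t:main}. By composition, $U_0=(\log\rho_0,\,u_0,\,u_0-\nabla^\perp\log\rho_0)$ belongs to $X^s$. We have shown that it launches a unique solution $U\in C([0,T];X^s)$ of \eqref{eq:E}, for some $T>0$. By Lemma \ref{l:equiv}, system \eqref{eq:odd} has a unique regular solution on $[0,T]$ with datum $(\rho_0,u_0)$. Lemma \ref{l:low} gives $\rho_*\leq\rho\leq\nI{\rho_0}$. This proves the first part of the theorem.

\subsection{Proof of the continuation criteria}

By Remark \ref{r:criteria}, it suffices to consider a regular solution on $[0,T^*[$ which satisfies \eqref{eq:BKM}. Let $U$ be the corresponding solution of \eqref{eq:E}, and set
\[
\beta(t)=1+\nI{\omega(t)}+\nI{\Delta\rho(t)},\qquad\qquad y(t)=\log\big(e+\nH{U(t)}{s}\big).
\]
We write $C_0$ for constants which depend only on $s$ and on the initial datum. By Lemma \ref{l:low}, the quantities $\rho$, $1/\rho$, $\nL{U}$ and $K(U)$ are bounded by $C_0$.

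Applying \eqref{eq:landau} to $\rho-1$ gives $\nI{\nabla a}^2\leq C_0\nI{\Delta\rho}$. Since
\[
\curl w=\omega-\Delta a=\omega-\rho^{-1}\Delta\rho+|\nabla a|^2,
\]
the functions $\nabla a$, $\curl u$ and $\curl w$ are all bounded in $L^\infty$ by $C_0\beta$. Inequality \eqref{eq:log}, applied to $u$ and to $w$, then yields $G(U)\leq C_0\,\beta\,y$. Taking logarithms in \eqref{eq:growth2}, we get
\[
y(t)\leq y(0)+C_0\int_0^t\beta(\tau)\,y(\tau)\,\dd\tau\qquad\text{for all }t\in[0,T^*[\,.
\]
As $\beta$ is integrable over $[0,T^*[\,$, Gr\"onwall's lemma provides $R>0$ such that $\nH{U(t)}{s}\leq R$ for all $t<T^*$.

Choose $t_0\in[0,T^*[$ with $t_0+T_R>T^*$. By Proposition \ref{p:exist} and uniqueness, the solution issued from $U(t_0)$ at time $t_0$ extends $U$ to $[0,t_0+T_R]$. The extension is continuous in $X^s$ by Subsection \ref{ss:time}. Lemmas \ref{l:equiv} and \ref{l:low} turn it into the required extension of $(\rho,u,\nabla\pi)$. Theorem \ref{t:main} is proved. \qed

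{\small
\begin{thebibliography}{99}

\bibitem{ACGM} A. G. Abanov, T. Can, S. Ganeshan, G. M. Monteiro: \emph{Hydrodynamics of two-dimensional compressible fluid with broken parity: variational principle and free surface dynamics in the absence of dissipation}. Phys. Rev. Fluids \textbf{5} (2020), 104802.

\bibitem{Avron} J. E. Avron: \emph{Odd viscosity}. J. Stat. Phys. \textbf{92} (1998), 543--557.

\bibitem{ASZ} J. E. Avron, R. Seiler, P. G. Zograf: \emph{Viscosity of quantum Hall fluids}. Phys. Rev. Lett. \textbf{75} (1995), 697--700.

\bibitem{BLS} H. Bae, W. Lee, J. Shin: \emph{A blow-up criterion for the inhomogeneous incompressible Euler equations}. Nonlinear Anal. \textbf{196} (2020), 111774.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BKM} J. T. Beale, T. Kato, A. Majda: \emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations}. Comm. Math. Phys. \textbf{94} (1984), 61--66.

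\bibitem{CKS} R. E. Caflisch, I. Klapper, G. Steele: \emph{Remarks on singularities, dimension and energy dissipation for ideal hydrodynamics and MHD}. Comm. Math. Phys. \textbf{184} (1997), 443--455.

\bibitem{D} R. Danchin: \emph{On the well-posedness of the incompressible density-dependent Euler equations in the $L^p$ framework}. J. Differential Equations \textbf{248} (2010), 2130--2170.

\bibitem{DF} R. Danchin, F. Fanelli: \emph{The well-posedness issue for the density-dependent Euler equations in endpoint Besov spaces}. J. Math. Pures Appl. \textbf{96} (2011), 253--278.

\bibitem{F} F. Fanelli: \emph{Geometric blow-up criteria for the non-homogeneous incompressible Euler equations in 2-D}. arXiv:2502.10024 (2025).

\bibitem{FGS} F. Fanelli, R. Granero-Belinch\'on, S. Scrobogna: \emph{Well-posedness theory for non-homogeneous incompressible fluids with odd viscosity}. arXiv:2211.15768 (2022).

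\bibitem{FV} F. Fanelli, A. F. Vasseur: \emph{Effective velocity and $L^\infty$-based well-posedness for incompressible fluids with odd viscosity}. arXiv:2401.17085 (2024).

\bibitem{KP} T. Kato, G. Ponce: \emph{Commutator estimates and the Euler and Navier--Stokes equations}. Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{MB} A. J. Majda, A. L. Bertozzi: \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{P} M. Pageard: \emph{Well-posedness for 2D non-homogeneous incompressible fluids with general density-dependent odd viscosity}. arXiv:2511.02948 (2025).

\bibitem{Pan} A. Pan: \emph{Remarks on lifespan and continuation criteria of two dimensional incompressible fluid models}. arXiv:2604.15721 (2026).

\bibitem{Z} R. Zimmermann: \emph{Weak solutions of the two-dimensional incompressible inhomogeneous Navier--Stokes equations in the presence of variable odd viscosity}. arXiv:2508.17741 (2025).

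\end{thebibliography}
}

\end{document}
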